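\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}

\begin{document}

\title[Tails of Adequate Links]{The Tail of the Colored Jones Polynomial for
Adequate Links: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Armond and Dasbach that the tail of the
colored Jones polynomial of an $A$-adequate link is unchanged when two edges on
opposite sides of a state circle slide past each other. The proof consists of
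the second Reidemeister move and a count of circles.
\end{abstract}

\maketitle

\section{Introduction}

The colored Jones polynomials $J_{L,N}(q)$ of an $A$-adequate link $L$
stabilize at their low end: up to sign, the lowest $N$ coefficients of
$J_{L,N}(q)$ reappear in all later polynomials of the sequence. The limiting
power series is the tail of $L$, and the tail of the mirror image is the head.
For alternating knots this behavior was conjectured by Dasbach and Lin
\cite{DL06}. It was proved by Armond \cite{Arm13} and, in the alternating case,
independently by Garoufalidis and L\^e \cite{GL15}. Rozansky \cite{Roz12} lifted
it to Khovanov homology.

Armond and Dasbach \cite{AD17} found a local move on $A$-adequate diagrams that
preserves the tail, and used it to reduce tails of adequate links to tails of
alternating links. In braid notation the move replaces $\sigma_1\sigma_2$ by
$\sigma_2\sigma_1$. The purpose of this paper is to prove their theorem
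directly from the definition of the colored Jones polynomial.

\begin{example}\label{ex:sharp}
The move turns the closure $L_1$ of $\sigma_1\sigma_1\sigma_2\sigma_2$, a
connected sum of two Hopf links, into the closure $L_2$ of
$\sigma_1\sigma_2\sigma_1\sigma_2$, a trefoil. Up to a sign and a power of $q$,
their colored Jones polynomials are given by the known formulas
\[
\left(\frac{1-q^{N^2}}{1-q^N}\right)^{2}
\qquad\text{and}\qquad
\sum_{k=0}^{N-1}q^{kN}\prod_{j=1}^{k}(1-q^{N-j}).
\]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & $L_1$ & $L_2$\\
\hline
$N=2$ & $1+2q^2+q^4$ & $1+q^2-q^3$\\
$N=3$ & $1+2q^3+3q^6+\dots$ & $1+q^3-q^5+q^6-\dots$\\
$N=4$ & $1+2q^4+3q^8+\dots$ & $1+q^4-q^7+q^8-\dots$\\
\hline
\end{tabular}
\end{center}
For every $N\ge 2$ the first $N$ coefficients agree and the next one differs.
\end{example}

The proof in \cite{AD17} first replaces every $n$-cabled crossing by a
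Jones--Wenzl idempotent on $2n$ strands, a step that rests on the fusion and
theta formulas \cite{AD11,Arm13}. It then derives an identity for overlapping
idempotents and uses it to move strands one at a time, with a degree estimate
at each step.

We keep the crossings, and compare both $\sigma_1\sigma_2$ and
$\sigma_2\sigma_1$ with $\sigma_2\sigma_1\sigma_2$. In the $n$-cable, every
smoothing of the extra crossing other than the all-$A$ smoothing contains a
turnback, which can be pulled across $n$ strands. This merges $n+2$ state
circles into one, at the cost of a factor $q^{n+1}$.

The tools are borrowed. Bounding degrees by counting circles goes back to
Kauffman \cite{Kau87} and to Lickorish and Thistlethwaite \cite{LT88}. Armond
\cite{Arm13} observed that Jones--Wenzl idempotents do not disturb such a
count, and the gain in degree from merging many circles is used in
\cite{Arm13,AD17}. Pulling turnbacks through a positive braid to gain degree is
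a technique of Rozansky \cite{Roz10}; see also Islambouli and Willis
\cite{IW18}. What seems to be new is the comparison with
$\sigma_2\sigma_1\sigma_2$, which makes the large idempotents unnecessary.

\section{The Main Theorem}

\subsection{The all-$A$ smoothing diagram and the tail}

In the Kauffman bracket each crossing has an $A$-smoothing, with weight $A$, and
a $B$-smoothing, with weight $A^{-1}$. Give every crossing of a link diagram $D$
its $A$-smoothing, and mark its position by a dashed edge. The resulting circles
and edges form the \emph{all-$A$ smoothing diagram}, which determines $D$. The
diagram $D$ is \emph{$A$-adequate} if every edge joins two different circles.

Throughout, $q=A^{-4}$. We write $P_1\doteq_N P_2$ if $P_1$ and $P_2$ agree
modulo $q^N$ once each has been multiplied by a sign and a possibly fractional
power of $q$ so as to become a power series with positive constant term. A
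\emph{tail} of $L$ is a series $T_L(q)$ with $T_L\doteq_N J_{L,N}$ for all $N$.

\begin{maintheorem}[Armond--Dasbach \cite{AD17}]\label{thm:main}
Let $D_1$ and $D_2$ be $A$-adequate diagrams of links $L_1$ and $L_2$. Assume
that their all-$A$ smoothing diagrams agree outside a rectangle $R$, and that
inside $R$ they are as in Figure~\ref{fig:move}, with the three vertical arcs on
three different circles. Then
\begin{equation}\label{eq:main}
J_{L_1,N}(q)\doteq_N J_{L_2,N}(q)\qquad\text{for all } N\geq 1 .
\end{equation}
In particular, $L_1$ and $L_2$ have the same tail.
\end{maintheorem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\foreach \x in {0,1,2,5,6,7} \draw[thick] (\x,0)--(\x,2.1);
\draw[dashed] (0,1.4)--(1,1.4);
\draw[dashed] (1,0.7)--(2,0.7);
\draw[dashed] (6,1.4)--(7,1.4);
\draw[dashed] (5,0.7)--(6,0.7);
\draw[<->] (3,1.05)--(4,1.05);
\node at (1,-0.5) {$D_1:\ \sigma_1\sigma_2$};
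\node at (6,-0.5) {$D_2:\ \sigma_2\sigma_1$};
\end{tikzpicture}
\caption{The two smoothing diagrams in $R$, and the braids they represent, read
from top to bottom.}\label{fig:move}
\end{figure}

\begin{remark}
Every $A$-adequate link has a tail \cite[Theorem 2]{Arm13}. This fact serves
only to give meaning to the word ``tail''; the proof of \eqref{eq:main} does not
use it. By Example~\ref{ex:sharp}, $\doteq_N$ cannot be improved to
$\doteq_{N+1}$. Passing to mirror images gives the corresponding statement for
heads of $B$-adequate links.
\end{remark}

We prove the Main Theorem in Section~\ref{sec:proof}. Before that we recall how
Armond and Dasbach use it. The all-$A$ circles of $D$ cut the sphere into
regions. If a region $F$ contains an edge, then its boundary circles and its
edges form the all-$A$ smoothing diagram of an alternating link $L_F$.

\begin{cor}[\cite{AD17}]
If $L$ has a connected $A$-adequate diagram, then
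$J_{L,N}\doteq_N\prod_F J_{L_F,N}$ for all $N$, where $F$ runs over the regions
that contain an edge.
\end{cor}

\begin{proof}
Use induction on the number of such regions. If there is at most one, there is
nothing to prove. Otherwise some circle has edges on both sides. By repeating
the move of Figure~\ref{fig:move}, gather the inner edges on one half of this
circle and the outer edges on the other half. This changes neither the links
$L_F$ nor the first $N$ coefficients of $J_{L,N}$. The new diagram is a
connected sum of two connected $A$-adequate diagrams, each with fewer regions
containing an edge, and $J_{L,N}$ is multiplicative under connected sum.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\subsection{Skein Theory}

We need only the basic definitions, for which see \cite{Lic97}. Let $TL_m$ be
the Temperley--Lieb algebra on $m$ strands over $\Q(A)$, with its usual
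generators $e_1,\dots,e_{m-1}$. A circle has the value
$-A^2-A^{-2}=-A^2(1+q)$, and the crossing whose $A$-smoothing is vertical is
$\sigma_i=A+A^{-1}e_i$. It is convenient to rescale:
\[
u_i=A^{-2}e_i,\qquad g_i=A^{-1}\sigma_i=1+u_i .
\]
Then $u_i^2=-(1+q)u_i$ and $u_iu_{i\pm1}u_i=qu_i$, and $u_i$ commutes with $u_j$
for $|i-j|\ge2$. The second Reidemeister move takes the form
\begin{equation}\label{eq:R2}
u_i\,g_{i-1}g_i=u_i+u_iu_{i-1}+u_i^2+u_iu_{i-1}u_i=u_iu_{i-1}.
\end{equation}

\begin{df}
Let $\CO\subset\Q[[q]]$ be the ring of rational functions of $q$ with no pole at
$q=0$. A \emph{word} is a product of \emph{letters} $u_i$. An element of $TL_m$
is \emph{regular} if it equals $1$ plus an $\CO$-linear combination of nonempty
words.
\end{df}

Every product of the $g_i$ is regular. So is the Jones--Wenzl idempotent
$f^{(n)}\in TL_n$, by induction on its defining recursion \cite{Wen87}. Indeed,
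with $\Delta_k=(-A^2)^k(1+q+\dots+q^k)$, the recursion is $f^{(1)}=1$ and
\[
f^{(k+1)}=f^{(k)}-\frac{\Delta_{k-1}}{\Delta_k}\,f^{(k)}e_kf^{(k)}
=f^{(k)}+\frac{1-q^k}{1-q^{k+1}}\,f^{(k)}u_kf^{(k)} .
\]

The unreduced colored Jones polynomial $\tilde J_{D,n}$ is the Kauffman bracket
of the $n$-cable of $D$ with $f^{(n)}$ inserted on each component. Since
$f^{(n)}$ is idempotent and slides along the cable, it may be inserted any
positive number of times on each component. Up to a sign and a power of $A$, the
reduced polynomial $J_{L,n+1}$ is $\tilde J_{D,n}/\Delta_n$.

\subsection{Proof}

For $N=1$ both sides of \eqref{eq:main} are $1$, so let $N=n+1$ with $n\ge1$. In
$TL_{3n}$ put
\[
d_k=g_{k-1}g_{k-2}\cdots g_{k-n},\qquad
X=d_{n+1}\cdots d_{2n},\qquad Y=d_{2n+1}\cdots d_{3n}.
\]
The braid $d_k$ takes the $k$th strand across the $n$ strands to its left. Hence
$X$ and $Y$ are the $n$-cables of the crossings $\sigma_1$ and $\sigma_2$ in
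$R$, each multiplied by $A^{-n^2}$.

Let $I\subset TL_{3n}$ be the $\CO$-span of the words that contain at least
$n+1$ different letters. It is closed under left and right multiplication by the
$u_j$ and the $g_j$.

\begin{lem}\label{lem:commute}
$XY\equiv YXY\equiv YX \pmod I$.
\end{lem}

\begin{proof}
Let $n<i<3n$. Commuting distant generators and then applying \eqref{eq:R2} $n$
times, from left to right, gives
\[
u_i\,d_id_{i+1}
=u_i\,(g_{i-1}g_i)(g_{i-2}g_{i-1})\cdots(g_{i-n}g_{i-n+1})
=u_iu_{i-1}\cdots u_{i-n}.
\]
This is the turnback being pulled across $n$ strands. Since $u_i$ commutes with
$d_k$ for $k<i$, we obtain
\[
u_i\,XY=d_{n+1}\cdots d_{i-1}\,\bigl(u_iu_{i-1}\cdots u_{i-n}\bigr)\,
d_{i+2}\cdots d_{3n}\in I .
\]
Now $Y-1$ is a sum of nonempty words in the letters $u_i$ with $n<i<3n$.
Therefore $YXY-XY=(Y-1)XY\in I$.

Turning tangles over by a half turn about a horizontal axis in the plane of the
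diagram is a linear map that reverses products and fixes each $u_i$. So it
preserves $I$. It also carries a cabled crossing to itself, and thus fixes $X$
and $Y$. Applying it to $YXY-XY\in I$ gives $YXY-YX\in I$.
\end{proof}

We now take the rest of the diagram into account. The diagrams $D_1$ and $D_2$
have the same number $c$ of crossings and the same $v$ all-$A$ circles. Replace
each of these circles by $n$ parallel copies, and call the resulting system of
$nv$ circles $S$. For $x\in TL_{3n}$, fill disjoint boxes on $S$ as follows.
\begin{itemize}
\item In the box $R$, which has $3n$ strands, put $x$.
\item At each crossing outside $R$ take a box with $2n$ strands, and put in it
$A^{-n^2}$ times the cabled crossing. This is a product of the $g_i$.
\item Outside $R$ take boxes with $n$ strands, at least one on every component
of $L_1$ and on every component of $L_2$, and put $f^{(n)}$ in each.
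\end{itemize}
Let $\Phi(x)$ be the Kauffman bracket of the result, divided by $(-A^2)^{nv}$.
Then $\Phi$ is linear, and
\begin{equation}\label{eq:Phi}
\Phi(XY)=\pm A^{-cn^2-2nv}\tilde J_{D_1,n},\qquad
\Phi(YX)=\pm A^{-cn^2-2nv}\tilde J_{D_2,n}.
\end{equation}
Every box other than $R$ holds a regular element. Moreover, the strands of any
one box lie on pairwise different circles of $S$. This holds for $R$ by
hypothesis, for the crossing boxes by $A$-adequacy, and for the remaining boxes
because their strands are the $n$ copies of one circle.

\begin{lem}\label{lem:count}
$\Phi(I)\subset q^{n+1}\CO$, and $\Phi(x)\in 1+q\,\CO$ for every regular $x$.
\end{lem}

\begin{proof}
Expand the contents of all boxes into words, with coefficients in $\CO$.
Consider one term, that is, a choice of one word in each box, with $k$ letters
in all. Its diagram is obtained from $S$ by $k$ surgeries along disjoint arcs,
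one for each letter. Perform them in any order. In the plane each surgery either
merges two circles or splits one circle into two. If $p$ of them are merges, we
end with $m=nv+k-2p$ circles. Apart from its coefficient in $\CO$, the term
therefore contributes
\[
(-A^2)^{-nv}\,A^{-2k}\,\bigl(-A^2(1+q)\bigr)^{m}=(-1)^k\,q^{p}\,(1+q)^m .
\]

Suppose that the word in some box has $r$ different letters. Begin with one
surgery for each of these letters. The strands of the box lie on different
circles $C_1,C_2,\dots$ of $S$, and the letter $u_i$ joins $C_i$ to $C_{i+1}$.
These $r$ joins are different edges of a path, so they form no cycle, and all
$r$ surgeries are merges. Thus $p\ge r$, and the term lies in $q^r\CO$.

Applied to the box $R$, this proves the first claim. If $x$ is regular, the term
without letters contributes $(1+q)^{nv}$, and all other terms lie in $q\,\CO$.
This proves the second claim.
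\end{proof}

By Lemmas~\ref{lem:commute} and~\ref{lem:count}, the power series $\Phi(XY)$ and
$\Phi(YX)$ have constant term $1$ and agree modulo $q^{n+1}$. By \eqref{eq:Phi}
the unreduced polynomials therefore agree to this order. Both properties survive
division by $1+q+\dots+q^n=(-A^2)^{-n}\Delta_n$, so
$J_{L_1,n+1}\doteq_{n+1}J_{L_2,n+1}$. This proves Main
Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{Arm13}

\bibitem[AD11]{AD11}
Cody Armond and Oliver~T. Dasbach, \emph{Rogers--Ramanujan type identities and
the head and tail of the colored Jones polynomial}, arXiv:1106.3948 (2011).

\bibitem[AD17]{AD17}
Cody Armond and Oliver~T. Dasbach, \emph{The head and tail of the colored Jones
polynomial for adequate knots}, Proc. Amer. Math. Soc. \textbf{145} (2017),
1357--1367; arXiv:1310.4537.

\bibitem[Arm13]{Arm13}
Cody Armond, \emph{The head and tail conjecture for alternating knots}, Algebr.
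Geom. Topol. \textbf{13} (2013), 2809--2826; arXiv:1112.3995.

\bibitem[DL06]{DL06}
Oliver~T. Dasbach and Xiao-Song Lin, \emph{On the head and the tail of the
colored Jones polynomial}, Compos. Math. \textbf{142} (2006), 1332--1342.

\bibitem[GL15]{GL15}
Stavros Garoufalidis and Thang T.~Q. L\^e, \emph{Nahm sums, stability and the
colored Jones polynomial}, Res. Math. Sci. \textbf{2} (2015); arXiv:1112.3905.

\bibitem[IW18]{IW18}
Gabriel Islambouli and Michael Willis, \emph{The Khovanov homology of infinite
braids}, Quantum Topol. \textbf{9} (2018); arXiv:1610.04582.

\bibitem[Kau87]{Kau87}
Louis~H. Kauffman, \emph{State models and the Jones polynomial}, Topology
\textbf{26} (1987), 395--407.

\bibitem[Lic97]{Lic97}
W.~B.~Raymond Lickorish, \emph{An introduction to knot theory}, Graduate Texts
in Mathematics, vol. 175, Springer, 1997.

\bibitem[LT88]{LT88}
W.~B.~Raymond Lickorish and Morwen~B. Thistlethwaite, \emph{Some links with
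non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv.
\textbf{63} (1988), 527--539.

\bibitem[Roz10]{Roz10}
Lev Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl
projector}, arXiv:1005.3266 (2010).

\bibitem[Roz12]{Roz12}
Lev Rozansky, \emph{Khovanov homology of a unicolored B-adequate link has a
tail}, arXiv:1203.5741 (2012).

\bibitem[Wen87]{Wen87}
Hans Wenzl, \emph{On sequences of projections}, C. R. Math. Rep. Acad. Sci.
Canada \textbf{9} (1987), 5--9.

\end{thebibliography}

\end{document}
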